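\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Ohno relation for regularized multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Saito showed that the Ohno relation extends to shuffle regularized multiple zeta values once a quotient of gamma functions is inserted. We give a short proof of their theorem. The substitution $s\mapsto rt/s$ yields an exact duality for iterated integrals over a compact subinterval of $(0,1)$, and the gamma functions arise from Euler's beta integral as the endpoints approach $0$ and $1$.
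\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_{1},\dots,k_{d}$ with $k_{d}\geq2$, the sum
\[
\zeta(k_{1},\dots,k_{d})\coloneqq\sum_{0<m_{1}<\cdots<m_{d}}m_{1}^{-k_{1}}\cdots m_{d}^{-k_{d}}
\]
is called a multiple zeta value (MZV). We follow the notation of \cite{HMS}. Thus $\mathfrak{h}\coloneqq\mathbb{Q}\langle x,y\rangle$, and $Z$ is the linear map on $\mathfrak{h}^{0}\coloneqq\mathbb{Q}\oplus y\mathfrak{h}x$ that sends $1$ to $1$ and $yx^{k_{1}-1}\cdots yx^{k_{d}-1}$ to $\zeta(k_{1},\dots,k_{d})$. We write $\tau$ for the anti-automorphism of $\mathfrak{h}$ exchanging $x$ and $y$, and $\sigma:\mathfrak{h}\to\mathfrak{h}[[T]]$ for the ring homomorphism with
\[
\sigma(x)=x,\qquad\sigma(y)=y\frac{1}{1-xT}.
\]
Linear maps, integrals, and limits are applied to power series in $T$ coefficientwise.

\begin{thm}[Ohno relation, \cite{Ohno}]\label{thm:Ohno}
The maps $Z\circ\sigma\circ\tau$ and $Z\circ\sigma$ agree on $\mathfrak{h}^{0}$.
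\end{thm}

Under the shuffle product $\shuffle$, the space $\mathfrak{h}$ is the polynomial algebra in $x$ and $y$ over $\mathfrak{h}^{0}$ (see, e.g., \cite[Lemma 3.2.4]{Panzer}), and $Z$ is a homomorphism. Hence $Z$ has a unique extension to a $\shuffle$-homomorphism $Z_{X,Y}^{\shuffle}:\mathfrak{h}\to\mathbb{R}[X,Y]$ with $x\mapsto X$ and $y\mapsto Y$. Its values are the regularized MZVs. Let $\rho:\mathbb{R}[X,Y]\to\mathbb{R}[X,Y][[T]]$ be the $\mathbb{R}$-linear map obtained by comparing the coefficients of $A^{k}B^{l}$ in
\[
\rho(e^{AX+BY})=\frac{\Gamma(1+A)\Gamma(1-T+B)}{\Gamma(1+B)\Gamma(1-T+A)}e^{AX+BY}.
\]
Our aim is a simple proof of the following theorem of Hirose, Murahara, and Saito.

\begin{thm}[Main theorem; {\cite[Theorem 3]{HMS}}]\label{thm:main}
Every $w\in\mathfrak{h}$ satisfies
\[
Z_{Y,X}^{\shuffle}\circ\sigma\circ\tau(w)=\rho\circ Z_{X,Y}^{\shuffle}\circ\sigma(w).
\]
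\end{thm}

We prove it in a symmetric form. Put
\[
g(A)\coloneqq\frac{\Gamma(1+A)\Gamma(1-T)}{\Gamma(1-T+A)}\in1+A\,\mathbb{R}[[T,A]].
\]
Substituting $\partial_{X}=\partial/\partial X$ or $\partial_{Y}=\partial/\partial Y$ for $A$ gives an invertible operator on $\mathbb{R}[X,Y][[T]]$.

\begin{thm}[Symmetric formulation of Theorem \ref{thm:main}]\label{thm:sym}
Every $w\in\mathfrak{h}$ satisfies
\[
g(\partial_{X})\,Z_{X,Y}^{\shuffle}(\sigma(w))=g(\partial_{Y})\,Z_{Y,X}^{\shuffle}(\sigma(\tau(w))).
\]
\end{thm}

\begin{example}
For the self-dual word $w=xy$, the theorem says that the left-hand side is symmetric in $X$ and $Y$. We have $Z_{X,Y}^{\shuffle}(xy)=XY-\zeta(2)$, $Z_{X,Y}^{\shuffle}(xyx)=\zeta(2)X-2\zeta(3)$, and $g(A)=1+(\zeta(2)A-\zeta(3)A^{2}+\cdots)T+O(T^{2})$. So the left-hand side is
\[
XY-\zeta(2)+\bigl(\zeta(2)(X+Y)-2\zeta(3)\bigr)T+O(T^{2}).
\]
\end{example}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{HMS}. It expresses $\tau\circ\sigma\circ\tau$ through a symmetric harmonic product, and then combines the Kawashima relation \cite{Kawashima}, the regularization theorem \cite{IKZ}, and Gauss's summation theorem; the words $x^{k}y^{l}$ are handled by a separate evaluation. The proof below needs none of these and treats all nonempty words alike. Apart from the facts that make $Z_{X,Y}^{\shuffle}$ well defined, it quotes only the integral expression of MZVs, the shuffle formula for iterated integrals, and Euler's beta integral. Theorem \ref{thm:Ohno} is not assumed.

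\begin{rem}
The argument draws on three earlier ideas. Ulanskii \cite{Ulanskii} proved Theorem \ref{thm:Ohno} by a change of variables in an integral over $[0,1]$. If one takes the endpoints to be $0$ and $1$, the substitutions of Section \ref{sec:duality} for the word $(yx)^{d}$ compose to the case of his change of variables that is described in \cite[Section 4]{KO}. Moving a connecting factor through a word one letter at a time is the method of Seki and Yamamoto \cite{SY}, who applied it to series. Obtaining a gamma factor by comparing two asymptotic expansions follows the proof of the regularization theorem by Ihara, Kaneko, and Zagier \cite{IKZ}. We also mention that Hirose and Sato \cite{HS} derive Theorem \ref{thm:Ohno} from their theory of iterated beta integrals. What we add is the observation that, for endpoints inside $(0,1)$, the change of variables leaves a single factor at the boundary, and that this factor acts on regularized MZVs as $g(\partial_{X})$.
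\end{rem}

\section{Equivalence of Theorems \ref{thm:main} and \ref{thm:sym}}

The operator $g(\partial_{Y})^{-1}g(\partial_{X})$ multiplies $e^{AX+BY}$ by $g(A)/g(B)$, which is the quotient of gamma functions defining $\rho$. Hence $\rho=g(\partial_{Y})^{-1}g(\partial_{X})$, and the two theorems are equivalent.

\section{Truncated iterated integrals}

Put
\[
\omega_{x}(t)\coloneqq\frac{dt}{t},\qquad\omega_{y}(t)\coloneqq\frac{dt}{1-t},\qquad C(s,t)\coloneqq\left(\frac{t(1-s)}{t-s}\right)^{T}\quad(0<s<t<1),
\]
where $c^{T}$ stands for $\exp(T\log c)\in\mathbb{R}[[T]]$. We parametrize $(0,1)$ by $\lambda(\xi)\coloneqq e^{\xi}/(1+e^{\xi})$, which satisfies $\lambda(-\xi)=1-\lambda(\xi)$. For real numbers $X,Y$ and a nonempty word $v=u_{1}\cdots u_{n}$ with $u_{i}\in\{x,y\}$, we set $a\coloneqq\lambda(-X)$, $b\coloneqq\lambda(Y)$, and
\begin{align*}
I_{X,Y}(v) & \coloneqq\int_{a<t_{1}<\cdots<t_{n}<b}\omega_{u_{1}}(t_{1})\cdots\omega_{u_{n}}(t_{n}),\\
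J_{X,Y}(v) & \coloneqq\int_{a<t_{1}<\cdots<t_{n}<b}C(a,t_{1})\,\omega_{u_{1}}(t_{1})\cdots\omega_{u_{n}}(t_{n}).
\end{align*}
Both are zero when $X+Y\leq0$, since the domain is then empty. We put $I_{X,Y}(1)\coloneqq1$ and extend by linearity. On $[a,b]$, each coefficient of $C(s,t)$ is bounded by a polynomial in $\lvert\log(t-s)\rvert$, so these integrals and those of Section \ref{sec:duality} converge absolutely.

We use two classical facts. The map $I_{X,Y}:\mathfrak{h}\to\mathbb{R}$ is a $\shuffle$-homomorphism (see \cite{Chen}). For $v\in y\mathfrak{h}x$, the first integral taken with $a=0$ and $b=1$ equals $Z(v)$ (see \cite{Zagier}).

\section{Proof of the main theorem assuming two propositions}

The first proposition is an exact form of Theorem \ref{thm:sym}, and the second describes what happens to it in the limit. They are proved in Sections \ref{sec:duality} and \ref{sec:limit}.

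\begin{prop}\label{prop:duality}
If $w$ is a nonempty word and $X+Y>0$, then
\[
J_{X,Y}(\sigma(w))=J_{Y,X}(\sigma(\tau(w))).
\]
\end{prop}

\begin{prop}\label{prop:limit}
If $v$ is a nonempty word and $X,Y\to+\infty$ with $X-Y$ fixed, then
\[
J_{X,Y}(v)-g(\partial_{X})\,Z_{X,Y}^{\shuffle}(v)\longrightarrow0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sym} assuming Propositions \ref{prop:duality} and \ref{prop:limit}]
Both sides equal $1$ for $w=1$, so let $w$ be a nonempty word. Let $P\in\mathbb{R}[X,Y]$ be the coefficient of $T^{m}$ in the difference of the two sides. Only finitely many words of $\sigma(w)$ and $\sigma(\tau(w))$ contribute to $P$. Apply Proposition \ref{prop:limit} to them, with $X$ and $Y$ exchanged for the words of $\sigma(\tau(w))$. By Proposition \ref{prop:duality}, it follows that $P(X,Y)\to0$ as $X\to+\infty$ along every line on which $X-Y$ is constant. Being a polynomial, $P$ vanishes on each of these lines. Hence $P=0$.
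\end{proof}

\section{Proof of Proposition \ref{prop:duality}}\label{sec:duality}

For $0<s<t<1$, put
\[
p_{x}(s,t)\coloneqq1,\qquad p_{y}(s,t)\coloneqq\left(\frac{t}{s}\right)^{T},\qquad q_{x}(s,t)\coloneqq\left(\frac{1-s}{1-t}\right)^{T},\qquad q_{y}(s,t)\coloneqq1.
\]
The reflection $t\mapsto1-t$ exchanges the measures $\omega_{x}$ and $\omega_{y}$, and
\begin{equation}
C(1-t,1-s)=C(s,t),\qquad p_{\tau(u)}(1-t,1-s)=q_{u}(s,t)\quad(u\in\{x,y\}).\label{eq:reflection}
\end{equation}

\begin{lem}\label{lem:transport}
For $u\in\{x,y\}$ and $0<r<t<1$, we have
\[
\int_{r<s<t}C(r,s)\,p_{u}(s,t)\,\omega_{u}(s)=\int_{r<s<t}q_{u}(r,s)\,C(s,t)\,\omega_{u}(s).
\]
\end{lem}

\begin{proof}
For $u=x$, after division by $(1-r)^{T}$, the claim reads
\[
\int_{r}^{t}\left(\frac{s}{s-r}\right)^{T}\frac{ds}{s}=\int_{r}^{t}\left(\frac{t}{t-s}\right)^{T}\frac{ds}{s},
\]
and this is the substitution $s\mapsto rt/s$. By \eqref{eq:reflection}, reflecting the case $u=x$ for the interval $(1-t,1-r)$ gives the case $u=y$, with its two sides interchanged.
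\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
Write $w=u_{1}\cdots u_{n}$, $t_{0}=a$, and $t_{n+1}=b$. For $0\leq j\leq n$, put
\[
S_{j}\coloneqq\int_{a<t_{1}<\cdots<t_{n}<b}\;\prod_{i=1}^{j}q_{u_{i}}(t_{i-1},t_{i})\cdot C(t_{j},t_{j+1})\cdot\prod_{i=j+1}^{n}p_{u_{i}}(t_{i},t_{i+1})\cdot\prod_{i=1}^{n}\omega_{u_{i}}(t_{i}).
\]
Lemma \ref{lem:transport}, applied to the integration over $t_{j}$, gives $S_{j-1}=S_{j}$. Therefore $S_{0}=S_{n}$.

The map $\sigma$ inserts $\sum_{k\geq0}x^{k}T^{k}$ after each letter $u_{i}$ that equals $y$. Integrating over the inserted variables, which lie between $t_{i}$ and $t_{i+1}$, produces the factor
\[
\sum_{k\geq0}\frac{T^{k}}{k!}\left(\log\frac{t_{i+1}}{t_{i}}\right)^{k}=p_{y}(t_{i},t_{i+1}).
\]
Hence $S_{0}=J_{X,Y}(\sigma(w))$. By \eqref{eq:reflection}, the substitution $t_{i}\mapsto1-t_{n+1-i}$ turns $S_{n}$ into the integral $S_{0}$ for the word $\tau(w)$ and the interval $(1-b,1-a)=(\lambda(-Y),\lambda(X))$. Hence $S_{n}=J_{Y,X}(\sigma(\tau(w)))$.
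\end{proof}

\section{Proof of Proposition \ref{prop:limit}}\label{sec:limit}

In this section we use the coordinates $\xi_{i}$ given by $t_{i}=\lambda(\xi_{i})$. The domain of integration becomes $-X<\xi_{1}<\cdots<\xi_{n}<Y$, and
\begin{equation}
\omega_{x}=\lambda(-\xi)\,d\xi,\qquad\omega_{y}=\lambda(\xi)\,d\xi,\qquad C(\lambda(\xi),\lambda(\xi+\eta))=(1-e^{-\eta})^{-T}.\label{eq:coordinates}
\end{equation}
For $X+Y\neq0$, the derivative $\partial_{X}I_{X,Y}(v)$ is the integral of the same integrand over the face $\xi_{1}=-X$ of this domain. We first record the familiar fact that $Z_{X,Y}^{\shuffle}$ approximates $I_{X,Y}$, together with the same statement for this derivative.

\begin{lem}\label{lem:error}
For $v\in\mathfrak{h}$, put $R_{v}(X,Y)\coloneqq I_{X,Y}(v)-Z_{X,Y}^{\shuffle}(v)$. There are constants $c,N\geq0$, depending only on $v$, such that
\[
|R_{v}|+|\partial_{X}R_{v}|\leq c\,(1+|X|+|Y|)^{N}e^{-\min(X,Y)/2}\qquad(X,Y\in\mathbb{R},\ X+Y\neq0).
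\]
\end{lem}

\begin{proof}
Since $0<\lambda<1$, the functions $I_{X,Y}(v)$ and $\partial_{X}I_{X,Y}(v)$ grow at most polynomially, so we may assume that $X,Y>0$. For the same reason, the identity $R_{v\shuffle v'}=R_{v}\,I_{X,Y}(v')+Z_{X,Y}^{\shuffle}(v)\,R_{v'}$ shows that the estimate passes to shuffle products. It holds for $R_{1}=0$ and for
\[
R_{x}=-R_{y}=\log(1+e^{-X})-\log(1+e^{-Y}),
\]
so only the words $v\in y\mathfrak{h}x$ remain.

For such a word, $Z(v)$ is the integral over all $\xi_{1}<\cdots<\xi_{n}$. The integrand is at most $\lambda(\xi_{1})\lambda(-\xi_{n})\leq e^{-\|\xi\|}$, where $\|\xi\|\coloneqq\max_{i}|\xi_{i}|=\max(-\xi_{1},\xi_{n})$. Now $-R_{v}$ is the integral over the part where $\xi_{1}\leq-X$ or $\xi_{n}\geq Y$, and $\partial_{X}R_{v}$ is the integral over the face $\xi_{1}=-X$. On both sets $\|\xi\|\geq\min(X,Y)$, so the integrand is at most $e^{-\min(X,Y)/2}e^{-\|\xi\|/2}$. The integral of $e^{-\|\xi\|/2}$ over either set is bounded independently of $X$ and $Y$.
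\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Put $\kappa(\eta)\coloneqq(1-e^{-\eta})^{-T}-1$. Its coefficient of $T^{m}$ is $O(\lvert\log\eta\rvert^{m})$ as $\eta\to0$ and $O(e^{-\eta})$ as $\eta\to\infty$. Consider the operator
\[
(GF)(X,Y)\coloneqq F(X,Y)+\int_{0}^{\infty}\kappa(\eta)\,(\partial_{X}F)(X-\eta,Y)\,d\eta.
\]
On the slice $\xi_{1}=-X+\eta$ we have $C(a,t_{1})=1+\kappa(\eta)$ by \eqref{eq:coordinates}, and the remaining factors integrate to the value of $\partial_{X}I_{X,Y}(v)$ at $(X-\eta,Y)$. Thus
\begin{equation}
J_{X,Y}(v)=G\,I_{X,Y}(v).\label{eq:J}
\end{equation}
On the other hand, for $A>0$ and $|T|<1$, Euler's beta integral gives
\[
1+A\int_{0}^{\infty}\kappa(\eta)e^{-A\eta}\,d\eta=A\int_{0}^{1}s^{A-1}(1-s)^{-T}\,ds=g(A).
\]
The two outer expressions are holomorphic for $|A|,|T|<1$, so they agree as power series. Substituting $\partial_{X}$ for $A$ and using Taylor's formula $e^{-\eta\partial_{X}}P(X,Y)=P(X-\eta,Y)$, we see that $G$ acts on polynomials as $g(\partial_{X})$. Together with \eqref{eq:J}, this yields
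\[
J_{X,Y}(v)-g(\partial_{X})\,Z_{X,Y}^{\shuffle}(v)=GR_{v}.
\]
Replacing $X$ by $X-\eta$ multiplies the bound of Lemma \ref{lem:error} by at most $(1+\eta)^{N}e^{\eta/2}$, which is integrable against every coefficient of $\kappa$. Hence every coefficient of $GR_{v}$ is $O\bigl((1+|X|+|Y|)^{N}e^{-\min(X,Y)/2}\bigr)$, and this tends to $0$ when $X,Y\to+\infty$ with $X-Y$ fixed.
\end{proof}

This completes the proof of Theorem \ref{thm:sym}, and with it that of Theorem \ref{thm:main}.

\end{document}
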